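\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\g}{\mathsf{g}}
\newcommand{\ds}{\mathsf{d}}
\newcommand{\Cs}{\mathsf{C}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\XN}{X_N}
\newcommand{\be}{\beta}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\p}{\partial}
\DeclareMathOperator{\dv}{div}

\title[Generation of chaos by duality]{Generation of chaos from modulated logarithmic Sobolev inequalities: a short proof by duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

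\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Rosenzweig and Serfaty that a modulated logarithmic Sobolev inequality implies generation of chaos for mean-field Langevin dynamics with singular interactions. The known proof rests on the dissipation inequality of Bresch, Jabin, and Wang. We use instead one change of variables along the mean-field flow and one differentiation of an exponential moment of a bounded function. The constants are unchanged. The law of the particles is never differentiated, and the interaction is never regularized.
\end{abstract}

\maketitle

\section{Introduction}

Consider $N$ particles $\XN=(x_1,\dots,x_N)\in(\R^\ds)^N$ with a symmetric, possibly singular interaction $\g$ and a confinement $V$. At inverse temperature $\be>0$, they follow the Langevin dynamics
\begin{equation}\label{eq:SDE}
d\XN^t=-\nabla\mathcal H_N(\XN^t)\,dt+\sqrt{2/\be}\,dW^t,
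\qquad
\mathcal H_N(\XN)\coloneqq\frac1{2N}\sum_{i\ne j}\g(x_i,x_j)+\sum_{i=1}^NV(x_i).
\end{equation}
One wants to compare their law $f_N^t$ with $(\mu^t)^{\otimes N}$, where $\mu^t$ solves the mean-field equation
\begin{equation}\label{eq:MF}
\p_t\mu^t=\dv(\mu^tu^t),
\qquad
u^t\coloneqq\nabla\Big(\frac1\be\log\mu^t+V+\g*\mu^t\Big),
\end{equation}
and $\g*\mu\coloneqq\int\g(\cdot,y)\,d\mu(y)$. \emph{Generation of chaos} means that the two become close for large $N$ and $t$, even if they are far apart initially. Rosenzweig and Serfaty \cite{RS23} reduced this property to a logarithmic Sobolev inequality (LSI) for a Gibbs measure that moves with $\mu^t$. The purpose of this note is to give a simpler proof of their theorem.

\subsection{Modulated energies and the commutator}
Let $\mu$ be a probability density, let $\nu\coloneqq\frac1N\sum_i\delta_{x_i}-\mu$, and let $\triangle$ be the diagonal of $(\R^\ds)^2$. The \emph{modulated energy} \cite{Due16,Ser20} and the \emph{commutator} associated with a vector field $v$ are
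\[
F_N(\XN,\mu)\coloneqq\frac12\iint_{\triangle^c}\g\,d\nu^{\otimes2},
\qquad
\Gamma_N[v](\XN,\mu)\coloneqq\frac12\iint_{\triangle^c}k_v\,d\nu^{\otimes2},
\]
where
\begin{equation}\label{eq:k}
k_v(x,y)\coloneqq v(x)\cdot\nabla_1\g(x,y)+v(y)\cdot\nabla_2\g(x,y).
\end{equation}
The \emph{modulated Gibbs measure} is $\Q_{N,\be}(\mu)\coloneqq q_N(\mu)/K_{N,\be}(\mu)$, where
\[
q_N(\mu)\coloneqq e^{-\be NF_N(\cdot,\mu)}\mu^{\otimes N},
\qquad
K_{N,\be}(\mu)\coloneqq\int q_N(\mu).
\]
Here and below, an integral with no measure indicated is over $(\R^\ds)^N$ with respect to Lebesgue measure. With $H_N(f|h)\coloneqq\frac1N\int f\log(f/h)$, the \emph{modulated free energy} \cite{BJW19,BJW20} of a probability density $f$ is
\begin{equation}\label{eq:E}
E_N(f,\mu)\coloneqq\frac1{\be N}\int f\log\frac f{q_N(\mu)}
=\frac1\be H_N(f|\mu^{\otimes N})+\int F_N(\cdot,\mu)f,
\end{equation}
the second equality holding whenever the sum is defined. A probability measure $\Q$ satisfies the LSI with constant $C_{LS}$ if
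\begin{equation}\label{eq:LSI}
\int\varphi^2\log\frac{\varphi^2}{\int\varphi^2\,d\Q}\,d\Q\le C_{LS}\int|\nabla\varphi|^2\,d\Q
\qquad\text{for all }\varphi\in C^1.
\end{equation}

\subsection{Main result}\label{ssec:main}
We make the three assumptions of \cite{RS23}. In them, $f$ is any probability density on $(\R^\ds)^N$, and $\mu$ is any bounded probability density on $\R^\ds$, with a finite logarithmic moment if $s=0$. The additive error $\ep_N(\mu)\ge0$ is a nondecreasing function of $\|\mu\|_{L^\infty}$ and vanishes as $N\to\infty$.
\begin{enumerate}[(i)]
\item The kernel $\g$ is symmetric and $C^2$ off $\triangle$. For some $0\le s<\ds$, it is bounded in absolute value by $C(1+|x-y|^{-s})$ if $s>0$, and by $C(1+|\log|x-y||)$ if $s=0$.
\item For some $C_\be\in[0,1/\be)$,
\[
\int F_N(\cdot,\mu)f\ge-C_\be H_N(f|\mu^{\otimes N})-\ep_N(\mu).
\]
\item For some $C_{RE},C_{ME}\ge0$, some homogeneous Sobolev norm $\|\cdot\|_*$, and all continuous $v$ with $\|v\|_*<\infty$,
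\[
2\Big|\int\Gamma_N[v](\cdot,\mu)f\Big|
\le\|v\|_*\Big(C_{RE}H_N(f|\mu^{\otimes N})+C_{ME}\int F_N(\cdot,\mu)f+\ep_N(\mu)\Big).
\]
\end{enumerate}
Set
\[
o_N^t\coloneqq2\ep_N(\mu^t),
\qquad
\Ec_N^t\coloneqq E_N(f_N^t,\mu^t)+o_N^t,
\qquad
\Cs\coloneqq1+C_{ME}+\frac{C_{RE}}{\be^{-1}-C_\be}.
\]

\begin{thm}[{\cite[Theorem 1.3]{RS23}}]\label{thm:main}
Assume \textup{(i)--(iii)}. Let $\mu\in C([0,\infty),\mathcal P(\R^\ds)\cap L^\infty(\R^\ds))$ solve \eqref{eq:MF}, with $\|\mu^t\|_{L^\infty}$ bounded and $\|\nabla u^t\|_{L^\infty}$ locally bounded in $t$. If $s=0$, let each $\mu^t$ have a finite logarithmic moment. Suppose that every $\Q_{N,\be}(\mu^t)$ satisfies the LSI with constant $C_{LS}$, and put
\[
\la\coloneqq\frac4{\be C_{LS}},
\qquad
\ka^t\coloneqq\frac{\Cs}2\|u^t\|_*,
\qquad
A^t\coloneqq\int_0^t(\la-\ka^\tau)\,d\tau.
\]
Then, for all $t\ge0$,
\begin{equation}\label{eq:main}
E_N(f_N^t,\mu^t)\le e^{-A^t}E_N(f_N^0,\mu^0)
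+\int_0^te^{A^\tau-A^t}\Big(\ka^\tau o_N^\tau-\la\frac{\log K_{N,\be}(\mu^\tau)}{\be N}\Big)d\tau.
\end{equation}
When $o_N^t$ is absolutely continuous in $t$, this is equivalent to
\begin{equation}\label{eq:mainRS}
\Ec_N^t\le e^{-A^t}\Ec_N^0
+\int_0^te^{A^\tau-A^t}\Big[\dot o_N^\tau+\la\Big(o_N^\tau-\frac{\log K_{N,\be}(\mu^\tau)}{\be N}\Big)\Big]d\tau.
\end{equation}
\end{thm}

The estimate stated in \cite{RS23} is \eqref{eq:mainRS}. If $\int_0^\infty\|u^t\|_*\,dt<\infty$ and $\log K_{N,\be}(\mu^t)=o(N)$ uniformly in $t$, then the theorem and (ii) bound $H_N(f_N^t|(\mu^t)^{\otimes N})$ by $Ce^{-\la t}\Ec_N^0$ plus an error that vanishes as $N\to\infty$, uniformly in $t$.

\begin{remark}\label{rem:kernel}
If $\g$ is translation-invariant, then $k_v=(v(x)-v(y))\cdot\nabla_1\g(x,y)$. In \cite{RS23}, assumption (iii) is written with this expression for every $\g$. Without translation invariance it has to be read as \eqref{eq:k}, since otherwise the theorem is false; see Appendix~\ref{app:kernel}.
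\end{remark}

The meaning of the two evolution equations and of the commutator is left implicit in \cite{RS23}. We fix it as follows.

\smallskip\noindent\emph{The mean-field equation.}
We take $V\in C^1$ and understand \eqref{eq:MF} in the sense of distributions. We take $\|u^t\|_*$ locally integrable, so that $A^t$ is defined. The commutator is understood as an absolutely convergent integral:
\begin{equation}\label{eq:abs}
\int_0^T\iint|k_{u^t}|\,d\mu^t\,d\mu^t\,dt<\infty\qquad\text{for all }T>0.
\end{equation}
For log and Riesz kernels this is automatic, because $|k_v|\le C\|\nabla v\|_{L^\infty}|x-y|^{-s}$.

\smallskip\noindent\emph{The law of the particles.}
Let $G\coloneqq e^{-\be\mathcal H_N}$. This weight is locally integrable (see \eqref{eq:ratio}), and it is positive and continuous off a closed null set. Hence the form $\frac1\be\int|\nabla\varphi|^2G$ on $C_c^1$ is closable in $L^2(G)$. Let $\W$ be the domain of its closure and $P_t$ the associated Markov semigroup \cite[Sections 1.3, 1.4, 3.1]{FOT11}. For $\theta\in C_c^1$, the function $\psi^t\coloneqq P_{T-t}\theta$ is bounded by $\|\theta\|_{L^\infty}$, lies in $H^1(0,T;L^2(G))\cap C([0,T];\W)$ by the spectral theorem, and solves the backward Kolmogorov equation
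\begin{equation}\label{eq:back}
\int\zeta\,\p_t\psi\,G=\frac1\be\int\nabla\zeta\cdot\nabla\psi\,G
\qquad\text{for all }\zeta\in\W\text{ and }t<T.
\end{equation}
The solution of the forward equation is, as usual, the family of probability densities determined by
\begin{equation}\label{eq:dual}
\int\theta f_N^T=\int(P_T\theta)f_N^0.
\end{equation}
It exists whenever $G$ is integrable. If \eqref{eq:SDE} has a global solution without collisions, then its law satisfies \eqref{eq:dual}, because $\psi^t(\XN^t)$ is a bounded local martingale. The definition also makes sense when particles collide. Readers who prefer the entropy solutions of \cite{BJW20} will find them treated in Appendix~\ref{app:entropy}.

\subsection{Dissipation versus duality}
The proof in \cite{RS23} applies the LSI, assumption (iii), and Gr\"onwall's lemma to the dissipation inequality for $E_N(f_N^t,\mu^t)$, which it quotes from Bresch, Jabin, and Wang. Most of the work lies in that inequality. In \cite[Propositions 2.2, 2.3]{BJW20}, it is first derived for smooth kernels, by expanding and regrouping a remainder until the commutator appears. It is then extended to entropy solutions, whose existence requires a separate argument. The later treatments known to us also differentiate the free energy along the forward equation; see \cite{CdCRS23,RS24,Ser24,Wan25,LG26} and, for a related problem, \cite{KP26}.

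We do not use the dissipation inequality. Write $q^t\coloneqq q_N(\mu^t)$, $\Gamma^t\coloneqq\Gamma_N[u^t](\cdot,\mu^t)$, and $U^t(\XN)\coloneqq(u^t(x_1),\dots,u^t(x_N))$. Our proof rests on two identities:
\begin{equation}\label{eq:two}
\nabla\log(q/G)=\be U,
\qquad
\p_tq=\dv(qU)+\be N\,\Gamma q.
\end{equation}
The first restates the definition of $u$. The second is a change of variables: the flow of $-U$ carries $\mu^{\otimes N}$ exactly, and the derivative of $F_N$ along it is $-\Gamma$. When we differentiate $\frac1a\log\int e^{a\psi}q$ for a time-dependent exponent $a$, the two terms containing $U$ cancel. What remains is a Fisher information, a commutator, and a free energy, all evaluated at the density proportional to $e^{a\psi}q$. Since $\psi$ is bounded, this density is comparable to $q$, and no regularity of $f_N$ is ever needed. A suitable choice of $a$ and the Gibbs variational principle finish the proof.

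The ingredients have known origins. Differentiating a norm with a moving exponent is the method of Gross \cite{Gro75}; see \cite{BE85,BGL01} for its exponential form and \cite{GL08} for moving reference measures. That hypercontractivity yields entropy decay is also known, e.g.\ \cite{Wan17}. The commutator arises as a derivative along a transport in \cite{LS18,Ser20}, and this is stated explicitly in \cite[Section 1.2]{CdCRS23}. The closest antecedent of \eqref{eq:two} is the treatment in \cite{BJW20} of a weighted product measure as an approximate solution, in the spirit of Yau \cite{Yau91}. The backward equation is used for mean-field limits in a different way in \cite{BDJ24}. Our contribution is to obtain the remainder by transport, and to use the resulting identity on the dual side.

\subsection{Organization of the paper}
Section~\ref{sec:proof} contains the whole proof of Theorem~\ref{thm:main} and does not use the appendices. Appendix~\ref{app:entropy} shows that \eqref{eq:two} also gives a short proof of the dissipation inequality for entropy solutions. Appendix~\ref{app:kernel} justifies Remark~\ref{rem:kernel}.

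\section{Proof of the main theorem}\label{sec:proof}

Fix $N$ and $T>0$, and restrict to $t\in[0,T]$. We abbreviate $K^t\coloneqq K_{N,\be}(\mu^t)$, $o^t\coloneqq o_N^t$, and $E^t(\rho)\coloneqq E_N(\rho,\mu^t)$, and we often omit the superscript $t$.

\subsection{Consequences of the assumptions}
Choose a ball $B$ with $\mu^t(B)\ge\frac12$ for all $t\le T$. Then $|u^t(0)|\le2\int_B|u^t|\,d\mu^t+C$, so $|u^t(x)|\le m(t)(1+|x|)$ with $m\in L^1(0,T)$. Thus $-u$ generates a flow $\Phi^t$ of bi-Lipschitz homeomorphisms with $|\Phi^t(x)|\le C(1+|x|)$, and $\mu^t=\Phi^t\#\mu^0$ by the method of characteristics. We let $\Phi^t$ act on configurations coordinatewise.

Expanding $F_N$ gives
\begin{equation}\label{eq:ratio}
\log\frac{q}{G}=\sum_{i=1}^N\big(\log\mu+\be V+\be\,\g*\mu\big)(x_i)-\frac{\be N}2\iint\g\,d\mu\,d\mu.
\end{equation}
So $q/G$ is positive and $C^1$ in $\XN$, and the first identity in \eqref{eq:two} holds. By (i), $q\le CG$ on bounded sets, uniformly in $t$. (If $s=0$, the bound on $\Phi^t$ controls the logarithmic moments.) By density, cutoff, and Fatou's lemma, the LSI for $q/K$ therefore extends to every $\varphi$ that is locally in $\W$ and has $\varphi,\nabla\varphi\in L^2(q)$.

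The first lemma combines (ii) and (iii).

\begin{lemma}\label{lem:assumptions}
For a.e.\ $t$ and every probability density $\rho$ with $E(\rho)<\infty$, we have $E(\rho)+o\ge0$ and
\begin{equation}\label{eq:comm}
\Big|\int\Gamma\rho\Big|\le\ka\big(E(\rho)+o\big),
\qquad
\int|\Gamma|\rho\le\ka\Big(E(\rho)+o+\frac{K+2}{\be N}\Big).
\end{equation}
In particular, $K^t$ is essentially bounded and $\int_0^T\int|\Gamma|q\,dt<\infty$.
\end{lemma}

\begin{proof}
Suppose first that $F_N$ and $\Gamma$ are bounded on $\{\rho>0\}$, and write $\ep=o/2$. By (ii),
\[
0\le(\be^{-1}-C_\be)H_N(\rho|\mu^{\otimes N})\le E(\rho)+\ep.
\]
Also $\int F_N\rho\le E(\rho)+\ep$. So the parenthesis in (iii) is at most $(\Cs-1)(E(\rho)+\ep)+\ep\le\Cs(E(\rho)+o)$.

For general $\rho$, apply this to $\rho\mathbf 1_S/\rho(S)$, where $F_N$ and $\Gamma$ are bounded on $S$:
\[
\Big|\int_S\Gamma\rho\Big|
\le\ka\Big(\frac1{\be N}\int_S\rho\log\frac\rho q-\frac{\rho(S)\log\rho(S)}{\be N}+\rho(S)\,o\Big),
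\]
and the parenthesis is nonnegative. Let $S$ increase to $\{\Gamma>0\}$ and to $\{\Gamma<0\}$, and add. Since $-\rho\log(\rho/q)\le q$ and $-z\log z\le1$, this gives the second bound in \eqref{eq:comm}. Letting $S$ increase to a set of full measure gives the first bound and $E(\rho)+o\ge0$. Finally, take $\rho=q/K$, for which $E(\rho)=-\frac{\log K}{\be N}$. We get $K\le e^{\be No}$ and $\int|\Gamma|q\le C\ka$.
\end{proof}

\subsection{Transport of the modulated Gibbs measure}
We now prove the second identity in \eqref{eq:two}, in weak form.

\begin{lemma}\label{lem:transport}
Let $\eta\in W^{1,1}(0,T;L^2(G))\cap C([0,T];\W)$ be bounded and supported in a fixed ball. Then $t\mapsto\int\eta q$ is absolutely continuous, and
\begin{equation}\label{eq:transport}
\frac d{dt}\int\eta q=\int\big(\p_t\eta-U\cdot\nabla\eta+\be N\,\Gamma\eta\big)q.
\end{equation}
\end{lemma}

\begin{proof}
Since $\Phi^t$ is injective and $\mu^t=\Phi^t\#\mu^0$,
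\[
F_N(\Phi^t\XN,\mu^t)=\frac12\iint_{\triangle^c}\g(\Phi^tx,\Phi^ty)\,d\Big(\frac1N\sum_i\delta_{x_i}-\mu^0\Big)^{\otimes2}(x,y).
\]
For $x\ne y$, the integrand has time derivative $-k_{u^t}(\Phi^tx,\Phi^ty)$. By \eqref{eq:abs} and Fubini's theorem, for a.e.\ $\XN$ the left-hand side is absolutely continuous in $t$, with derivative $-\Gamma^t(\Phi^t\XN)$. If $\eta$ is $C^1$, then \eqref{eq:transport} follows by differentiating
\[
\int\eta^tq^t=\int\eta^t(\Phi^t\XN)\,e^{-\be NF_N(\Phi^t\XN,\mu^t)}\,d(\mu^0)^{\otimes N}(\XN)
\]
under the integral sign, which Lemma~\ref{lem:assumptions} permits.

A general $\eta$ is a limit of $C^1$ functions supported in a fixed ball: mollify in time and use the density of $C_c^1$ in $\W$. A smooth truncation makes these functions uniformly bounded. The time integral of \eqref{eq:transport} passes to the limit, since $q\le CG$ on the ball and $\Gamma q$ is integrable.
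\end{proof}

\subsection{The exponential moment}
Fix $\theta\in C_c^1$, and set
\[
\psi^t\coloneqq P_{T-t}\theta,
\qquad
a^t\coloneqq e^{A^T-A^t},
\qquad
Z^t\coloneqq\int e^{a^t\psi^t}q^t,
\qquad
r^t\coloneqq\ka^to^t-\la\frac{\log K^t}{\be N}.
\]

\begin{prop}\label{prop:moment}
The function $Z$ is absolutely continuous, and
\begin{equation}\label{eq:moment}
\frac d{dt}\,\frac{\log Z}{a}\ge-\be N\,\frac{r}{a}\qquad\text{for a.e.\ }t.
\end{equation}
\end{prop}

\begin{proof}
Let $\chi\in C_c^1$ satisfy $\mathbf 1_{B_R}\le\chi\le\mathbf 1_{B_{2R}}$ and $|\nabla\chi|\le2/R$, and put $\eta\coloneqq\chi^2e^{a\psi}$. Taking $\zeta=\eta q/G$ in \eqref{eq:back} and using $\nabla\log(q/G)=\be U$, we find
\[
\int\eta\,(\p_t\psi-U\cdot\nabla\psi)\,q=\frac1\be\int\nabla\eta\cdot\nabla\psi\,q.
\]
Insert this into \eqref{eq:transport} and complete the square:
\[
\frac d{dt}\int\eta q
=\int e^{a\psi}\Big[\chi^2(\dot a\psi+\be N\Gamma)+\frac1\be|a\chi\nabla\psi+\nabla\chi|^2-\frac1\be|\nabla\chi|^2-2\chi U\cdot\nabla\chi\Big]q.
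\]
The last two terms in the bracket are $O\big((1+m(t))\mathbf 1_{|\XN|\ge R}\big)$. Integrate in time and let $R\to\infty$. Fatou's lemma gives $\nabla\psi\in L^2(q\,dt)$. Dominated convergence then shows that $Z$ is absolutely continuous, with
\[
\dot Z=\int e^{a\psi}\Big(\dot a\psi+\frac{a^2}\be|\nabla\psi|^2+\be N\Gamma\Big)q.
\]
As $Z$ is positive and comparable to $K$, the function $\log K$ is bounded and $r$ is integrable.

The probability density $\rho\coloneqq e^{a\psi}q/Z$ satisfies $\be NE(\rho)=\int a\psi\rho-\log Z$, and $\dot a/a=\ka-\la$. Hence
\[
a\,\frac d{dt}\,\frac{\log Z}a
=(\ka-\la)\be NE(\rho)+\frac{a^2}\be\int|\nabla\psi|^2\rho+\be N\int\Gamma\rho.
\]
By the LSI for $\varphi=e^{a\psi/2}$, the second term is at least $\la(\be NE(\rho)+\log K)$. By \eqref{eq:comm}, the third is at least $-\be N\ka(E(\rho)+o)$. The multiples of $E(\rho)$ cancel, leaving $-\be Nr$.
\end{proof}

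\subsection{Conclusion}
Recall the Gibbs variational principle \cite[Lemma 1.4.3]{DE97}: for a probability density $f$ and an integrable $q>0$,
\begin{equation}\label{eq:Gibbs}
\int f\log\frac fq=\sup_h\Big(\int hf-\log\int e^hq\Big),
\end{equation}
where $h$ ranges over bounded measurable functions. By bounded a.e.\ approximation, the supremum is the same over $C_c^1$.

Use \eqref{eq:dual}, then \eqref{eq:Gibbs} with $h=a^0\psi^0$, and then \eqref{eq:moment} with $a^T=1$:
\[
\int\theta f_N^T=\int\psi^0f_N^0
\le\frac{\be NE^0(f_N^0)+\log Z^0}{a^0}
\le\log\int e^\theta q^T+\be N\Big(\frac{E^0(f_N^0)}{a^0}+\int_0^T\frac{r^t}{a^t}\,dt\Big).
\]
Move the logarithm to the left and take the supremum over $\theta$. By \eqref{eq:Gibbs}, this is \eqref{eq:main} at time $T$. If $o$ is absolutely continuous, adding the identity
\[
o^T=e^{-A^T}o^0+\int_0^Te^{A^t-A^T}\big(\dot o^t+(\la-\ka^t)o^t\big)\,dt
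\]
turns \eqref{eq:main} into \eqref{eq:mainRS}. This proves Theorem~\ref{thm:main}.\qed

\begin{remark}
The values of $\Cs$ and $o_N^t$ enter only through Lemma~\ref{lem:assumptions}, so any other choice for which that lemma holds is admissible. If $f_N^0$ is exchangeable, it suffices to take $\theta$ symmetric, and the LSI is then needed only for symmetric functions.
\end{remark}

\appendix

\section{Entropy solutions}\label{app:entropy}

Call a weakly continuous family of probability densities $f^t$ an \emph{entropy solution} if $\sqrt{f/G}\in L^2_{\mathrm{loc}}([0,\infty);\W)$ and, with $w\coloneqq\frac1\be\nabla\log(f/G)$,
\[
\p_tf=\dv(fw),
\qquad
t\mapsto\int f^t\log\frac{f^t}G+\be\int_0^t\int|w|^2f\,d\tau\quad\text{is finite and nonincreasing}.
\]
This is the notion of \cite{BJW20}, in the form needed for the argument of \cite{RS23}. Namely, the entropy inequality holds between any two times, and the Fisher information is taken in the space to which the LSI extends.

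\begin{prop}
In the setting of Theorem~\ref{thm:main}, suppose that $u^t(x)$ and $\int|k_{u^t}(x,y)|\,d\mu^t(y)$ are locally bounded in $(t,x)$. Then every entropy solution with $E^0(f^0)<\infty$ satisfies
\begin{equation}\label{eq:diss}
\frac d{dt}E^t(f^t)\le-\frac1N\int|w-U|^2f-\int\Gamma f
\end{equation}
in integrated form between any two times, and it satisfies \eqref{eq:main}.
\end{prop}

\begin{proof}
Put $\Psi\coloneqq\frac1\be\log(q/G)$, so that $\nabla\Psi=U$ and $NE(f)=\frac1\be\int f\log(f/G)-\int\Psi f$. Along the flow, $\log\mu$, $V$, and $\g*\mu$ have the locally bounded derivatives $\dv u$, $-u\cdot\nabla V$, and $-\int k_u(\cdot,y)\,d\mu(y)$. By \eqref{eq:ratio}, $\Psi$ is therefore the sum of a locally Lipschitz function and an absolutely continuous function of time. Moreover, $|\Psi|\le C(1+|\XN|^2)$ on $[0,T]$.

The LSI gives $q^0$ Gaussian tails, so $f^0$ has a finite second moment by \eqref{eq:Gibbs}. This moment stays bounded on $[0,T]$ because $w\in L^2(f\,dt)$. Hence $E(f)$ is bounded above, and $\Gamma\in L^1(f\,dt)$ by \eqref{eq:comm}.

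Let $\chi$ be the cutoff used above. Testing the equation for $f$ with $\chi\Psi$ gives
\[
\frac d{dt}\int\chi\Psi f=\int\big(\chi\,\p_t\Psi-\chi U\cdot w-\Psi\nabla\chi\cdot w\big)f.
\]
By Lemma~\ref{lem:transport}, for a.e.\ $t$ we have $\int\eta\,\p_t\Psi\,q=\int(N\Gamma\eta-\frac1\be U\cdot\nabla\eta)q$ for all bounded, compactly supported $\eta\in\W$. Take $\eta=\chi\min(f/q,n)$ and let $n\to\infty$. Since $q\nabla(f/q)=\be f(w-U)$,
\[
\int\chi\,\p_t\Psi\,f=\int\Big(\chi N\Gamma-\chi U\cdot(w-U)-\frac1\be U\cdot\nabla\chi\Big)f.
\]
Combining the two displays and letting $R\to\infty$, we obtain $\frac d{dt}\int\Psi f=\int(N\Gamma-2U\cdot w+|U|^2)f$. Subtracting this from the entropy inequality, divided by $\be$, proves \eqref{eq:diss}. The LSI for $\sqrt{f/q}$ and \eqref{eq:comm} bound the right-hand side of \eqref{eq:diss} by $(\ka-\la)E(f)+r$. Gr\"onwall's lemma then gives \eqref{eq:main}, as in \cite{RS23}.
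\end{proof}

\section{Kernels without translation invariance}\label{app:kernel}

We show that the theorem fails if $k_v$ is replaced by $(v(x)-v(y))\cdot\nabla_1\g(x,y)$ in (iii). Let $\ds=2$, $\be=1$, and $N\ge2$. Let $b\in C_c^\infty(\R^2)$ be nonzero and odd in the second coordinate. For a small $\delta>0$ and a large $M$, set
\[
\g(x,y)=\delta\,b(x)b(y),\qquad V(x)=\tfrac12|x-Me_1|^2.
\]
Assumption (i) is clear, and (ii) holds because $F_N\ge-\delta\|b\|_{L^\infty}^2/(2N)$. The modified kernel is bounded by $C\|\nabla v\|_{L^\infty}$. So the modified (iii) holds with $\|v\|_*=\|\nabla v\|_{L^\infty}$, by \eqref{eq:Gibbs} and the exponential moment bound for bounded kernels in \cite[Theorem 4]{JW18}.

Let $\mu^t$ be the Gaussian with identity covariance and mean $M(1-e^{-t})e_1$. By oddness, $\g*\mu^t=0$. Hence $\mu^t$ solves \eqref{eq:MF} with $u^t=-Me^{-t}e_1$, and $\|u^t\|_*=0$. The Hessian of $NF_N$ is $O(\delta)$, so the Bakry--\'Emery criterion \cite{BE85} gives an LSI uniform in $N$ and $t$. Whatever the value of $\Cs$, the estimate \eqref{eq:main} would then imply
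\[
\frac d{dt}\Big|_{t=0}E^t(f_N^t)\le-\la\Big(E^0(f_N^0)+\frac{\log K^0}N\Big)\le0.
\]

Now take $f_N^0=\gamma^{\otimes N}$, where $\gamma$ is a translate of the standard Gaussian with $c\coloneqq\int b\,d\gamma\int\p_1b\,d\gamma>0$. Such a translate exists, because $2c$ is the derivative of $(\int b\,d\gamma)^2$ along $e_1$. For these smooth data, \eqref{eq:diss} is an equality. At $t=0$, its first term does not depend on $M$, while its second term equals $\frac{N-1}N\delta cM$. The derivative is therefore positive for large $M$, a contradiction.

\end{document}
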